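\documentclass[aps,prl,preprint]{revtex4-1}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Synchronization of Solvable Chaos on Arbitrary Networks\\
--An Exact Global Threshold from the Conditional Lyapunov Exponent--}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the synchronization threshold of Boole maps that interact on an
arbitrary finite directed network with nonnegative weights and receive a
common chaotic signal. When an explicit transverse exponent is negative, we
prove that almost every initial condition synchronizes, at the rate given by
that exponent. When it is positive, almost none does. The linear stability
threshold is therefore the global threshold on every such network. The proof
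uses harmonic measure and assumes neither ergodicity nor independence.
\end{abstract}

\maketitle

Synchronization of chaotic units is usually tested by the sign of a
{\it conditional Lyapunov exponent} (CLE) \cite{FY,PC90,PC98}. This test is
linear. A negative exponent typically guarantees only a basin of positive
measure, which may be riddled \cite{AYYK,ABS}. The standard global criteria
for general networks replace the exponent by a Lipschitz constant
\cite{JJ,Wu}, and sharp global thresholds are known in special cases such as
two coupled piecewise linear maps \cite{KKN,ZW}. Shintani and Umeno
\cite{SU1,SU2} found a closed formula for the CLE of one Boole map driven by
another. Their derivation takes the ergodicity of the coupled system as given,
adds Cauchy laws by the rule for independent variables, and identifies
synchronization with a negative CLE. Rigorous theories have since been
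developed for circle endomorphisms with independent noise \cite{GHL} and for
ergodically driven Blaschke products \cite{GTO}. In \cite{SU1,SU2,GHL,GTO} the
responses do not interact. In this Letter, we let any number of responses
interact through any stochastic matrix, and we prove that the sign of an
explicit exponent decides synchronization for {\it almost every} initial
condition. To our knowledge, such a result has not been available for any
chaotic map on arbitrary networks.

We study the system
\begin{equation}\label{sys}
\begin{cases}
X_{n+1}=f(X_n),\\
Y_{n+1}=f(Z_n)+\varepsilon X_n\one,\qquad Z_n=WY_n .
\end{cases}
\end{equation}
Here $X_n\in\RR$, $Y_n=(Y_n^1,\dots,Y_n^N)\in\RR^N$, $N\ge2$,
$\one=(1,\dots,1)$, and $f$ acts on each coordinate. The matrix $W$ has
nonnegative entries and $W\one=\one$. It need not be symmetric, irreducible,
invertible or diagonalizable. The choice $W=I$ is the model of \cite{SU1}, and
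$\varepsilon=0$ gives an autonomous coupled map network. The local map is the
solvable chaotic map \cite{Umeno}
\begin{equation}\label{f}
f(z)=\frac12\Bigl(z-\frac1z\Bigr),\qquad
f[x,y]\equiv\frac{f(x)-f(y)}{x-y}=\frac12\Bigl(1+\frac1{xy}\Bigr),
\end{equation}
with $f[x,x]=f'(x)$. It is not Lipschitz, so the global criteria of
\cite{JJ,Wu} do not apply. An orbit {\it synchronizes} if
\[
D(Y_n)\equiv\max_{j,l}|Y_n^j-Y_n^l|\longrightarrow0 .
\]

A synchronous orbit $Y_n=y_n\one$ obeys the single-response system
\begin{equation}\label{single}
X_{n+1}=f(X_n),\qquad y_{n+1}=f(y_n)+\varepsilon X_n ,
\end{equation}
and its variational equation gives
$\delta Y_n=\bigl(\prod_{k<n}f'(y_k)\bigr)W^n\delta Y_0$.
Let $\rho\in[0,1]$ be the spectral radius of $W$ on $\RR^N/\RR\one$, and put
\begin{equation}\label{exponents}
\gamma=|\varepsilon|+\sqrt{1+\varepsilon^2},\qquad
\lambda=2\log(1+1/\gamma)-\log2,\qquad
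\Lambda=\lambda+\log\rho ,
\end{equation}
with $\log0=-\infty$. The expressions for $\gamma$ and $\lambda$ are those of
\cite{SU1}. Our main result is the following.

{\it For every $W$ and $\varepsilon$, Lebesgue almost every
$(X_0,Y_0)\in\RR^{N+1}$ satisfies}
\begin{align}
&\limsup_{n\to\infty}\frac1n\log D(Y_n)=\Lambda
 &&\text{\it if }\Lambda<0,\label{main1}\\
&\limsup_{n\to\infty}D(Y_n)>0
 &&\text{\it if }\Lambda>0.\label{main2}
\end{align}
{\it If $\Lambda=0$, almost no orbit synchronizes exponentially fast.}

We derive this from five statements (A)--(E). Since $f$ is odd, replacing $X$
by $-X$ lets us assume $\varepsilon\ge0$. If $\varepsilon=0$, the coordinate
$X$ and all terms involving it are omitted.

First, we determine the distributions of the coordinates. Let $\HH$ be the
upper half-plane. For $s\in\HH$, let $P_s$ be the Cauchy law with median
$\re s$ and scale $\im s$, and let $E_s$ be its expectation. It is the law of
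$B_\tau$, where $B$ is planar Brownian motion started at $s$ and $\tau$ is its
hitting time of $\RR$. Call $g$ {\it Herglotz} if it is a real rational
function mapping $\HH$ into $\HH$. Composition with $g$ preserves bounded
harmonic functions, which gives the classical rule \cite{Letac}
\begin{equation}\label{letac}
t\sim P_s\quad\Longrightarrow\quad g(t)\sim P_{g(s)} .
\end{equation}
Herglotz functions are closed under composition and positive linear
combinations. The map $f$ is Herglotz, because
\begin{equation}\label{imf}
\im f(z)=\tfrac12(1+|z|^{-2})\im z\ge\tfrac12\im z .
\end{equation}

An {\it ensemble} is a random initial condition $(X_0(t),Y_0(t))$, with
$t\sim P_s$, whose coordinates are Herglotz functions of the {\it same}
variable $t$. Its {\it center} is $(X_0(s),Y_0(s))\in\HH^{N+1}$. The dynamics
sends ensembles to ensembles. Hence every coordinate is exactly Cauchy at all
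times, with parameter given by the complex orbit of the center. The lines
$(t,v+t\one)$, $v\in\RR^N$, define ensembles and fill $\RR^{N+1}$. By Fubini's
theorem, a measurable property that holds almost surely in every ensemble holds
Lebesgue almost everywhere. In particular, almost no orbit meets the pole.

Let $d$ be the hyperbolic distance on $\HH$. Let $K_r$ be the set where
$d(X,i)\le r$ and $d(Y^j,i\gamma)\le r$ for all $j$. We have $f(i)=i$ and
$f(i\gamma)+i\varepsilon=i\gamma$. Hyperbolic balls are Euclidean discs, so
averaging by $W$ preserves them. The Schwarz--Pick lemma for the map
$(x,z)\mapsto f(z)+\varepsilon x$ on $\HH^2$ now shows that $K_r$ is forward
invariant. The maps $f$ and $f+i\varepsilon$ are not automorphisms of $\HH$,
so they strictly contract compact balls. Thus $d(X_n,i)$ decays exponentially,
and $r_n=\max_jd(Y_n^j,i\gamma)$ satisfies $r_{n+1}\le\chi r_n+d(X_n,i)$ with
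$\chi<1$. Consequently,
\begin{equation}\label{center}
(X_n,Y_n)\to(i,i\gamma\one)\quad
\text{exponentially fast, uniformly on }K_r .
\end{equation}
The limiting law of each node is therefore Cauchy with scale $\gamma$,
whatever the network.

Below, $C$ and $c$ are positive constants that may depend on $\varepsilon$,
$W$ and $r$, but {\it not on the ensemble}. If the center lies in $K_r$ and
$g$ is any of $X_n,Y_n^j,Z_n^j$, then
\begin{align}
&g(t)\text{ has density at most }C/(1+x^2),\label{dens}\\
&\Pr\{|g(B_u)|\ge R\text{ for some }u<\tau\}\le2P_s(|g|>R)\le C/R .\label{hit}
\end{align}
The first inequality in \eqref{hit} follows from the strong Markov property,
since $P_z([-R,R])\le1/2$ when $|z|\ge R$. All of this also applies to
\eqref{single}, which is the case $N=1$.

Second, we control the finite-time CLE. The estimate must be uniform over
Herglotz functions of all degrees, since an unsynchronized network can produce
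very complicated ensembles.

\medskip\noindent
(A) {\it Every ensemble of \eqref{single} with center in $K_r$ satisfies}
\[
E_s\Bigl|\sum_{k<n}\log f'(y_k)-n\lambda\Bigr|\le Cn^{47/48}\qquad(n\ge1).
\]

By \eqref{dens} we may suppose that $n$ is large. Put $\beta=n^{-1/48}$ and
\[
\Phi(z)=2\log\Bigl(1+\frac{i}{z+i\beta}\Bigr)-\log2,\qquad
S=\sum_{k<n}\Phi(y_k).
\]
The function $\Phi$ is holomorphic on $\HH$, with $|\Phi|\le C/\beta$ and
$|\Phi'(z)|\le2\beta^{-1}/(1+|z|^2)$. For real $y$,
\[
\log f'(y)-\re\Phi(y)=\log\frac{y^2+\beta^2}{y^2}
-\log\frac{y^2+(1+\beta)^2}{y^2+1}.
\]
Each logarithm on the right is nonnegative and has integral $2\pi\beta$. By
\eqref{dens}, replacing the sum in (A) by $\re S$ therefore causes a mean
error of at most $Cn\beta$. By \eqref{center},
$S(s)=n\lambda+O(1+n\beta)$. It remains to prove
\begin{equation}\label{var}
E_s|S-S(s)|^2\le C\beta^{-2}n^{23/12}.
\end{equation}

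For $z\in\HH$ and a Herglotz function $g$, define
\[
\omega(z)=\frac{2\im z}{1+|z|^2}=\frac1{\cosh d(z,i)},\qquad
a(g)=\frac{|g'(z)|\im z}{\im g(z)} .
\]
Thus $a(g)$ measures $g'$ in the hyperbolic metric of the target, and
$a(g)\omega(g)$ measures it in the spherical metric. As functions of $z$, set
\[
a_k=a(y_k),\quad\omega_k=\omega(y_k),\quad b_k=a(X_k)\omega(X_k),\quad
Q=\sum_{k<n}(a_k^2\omega_k+b_k^2).
\]
The radial form of the hyperbolic Laplacian gives
\[
(\im z)^2\Delta\omega^{1/2}=-\tfrac14\omega^{1/2}-\tfrac34\omega^{5/2}
\le-\tfrac14\omega .
\]
Apply It\^o's formula to $\omega(g(B_u))^{1/2}\in[0,1]$ for $g=y_k$ and
$g=X_k$, and sum over $k$. This yields
\begin{equation}\label{energy}
E\int_0^\tau\frac{Q(B_u)}{(\im B_u)^2}\,{\rm d}u\le16n .
\end{equation}
We claim that at every $z$ with $\max_{k<n}|X_k(z)|\le n^2$,
\begin{equation}\label{point}
\sum_{k<n}a_k\omega_k\le Cn^{11/24}Q^{1/2}.
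\end{equation}

Two estimates lead to \eqref{point}. The first concerns the drive. The
spherical isometry $w=(X-i)/(X+i)$ conjugates $f$ to $w\mapsto w^2$. If
$|w_0(z)|=e^{-x}$, then $b_k$ is proportional to $2^k/\cosh(2^kx)$. Let $k_*$
be the first $k<n$ with $2^kx\ge2$, or $n-1$ if there is none. Then
\begin{equation}\label{drive}
b_k\le C2^{-|k-k_*|}b_{k_*}\le C2^{-|k-k_*|}Q^{1/2}.
\end{equation}
This also holds, with $k_*=0$, when $w_0(z)=0$.

The second estimate concerns the response. For $j\le k<n$,
\begin{equation}\label{chain}
a_k\omega_k\le a_j\prod_{l=j}^{k-1}(1-\omega_l^2)^{1/2}
+n^{5(k-j)}\sum_{l=j}^{k-1}b_l .
\end{equation}
To see this, iterate $y_{l+1}'=f'(y_l)y_l'+\varepsilon X_l'$. Measure the term
containing $y_j'$ in the hyperbolic metric, using $\omega_k\le1$ and
\[
\frac{|f'(y_l)|\im y_l}{\im y_{l+1}}\le\frac{|1+y_l^2|}{1+|y_l|^2}
=(1-\omega_l^2)^{1/2}.
\]
Measure the other terms in the spherical metric. There $f$ expands by at most
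$2$, and translation by $\xi$ expands by at most $2(1+|\xi|^2)$. The input
$\varepsilon X_l'$ has size at most $\varepsilon(1+|X_l|^2)b_l$. Each step
thus contributes a factor at most $Cn^4\le n^5$, which proves \eqref{chain}.

Now put $\vartheta=n^{-1/12}$. By the Cauchy--Schwarz inequality, the indices
with $\omega_k<\vartheta$ contribute at most $(n\vartheta Q)^{1/2}$ to
\eqref{point}. Divide $[0,n)$ into at most $\ell$ intervals of length at most
$\ell=\lceil\sqrt n\,\rceil$. Those within distance $6\ell\log_2n$ of $k_*$
contain $O(\sqrt n\log n)$ indices and contribute at most
$C(Q\sqrt n\log n)^{1/2}$. In each other interval, let $j$ be the first index
with $\omega_j\ge\vartheta$, if there is one, and apply \eqref{chain} to all
indices with $\omega_k\ge\vartheta$. By \eqref{drive}, the last term of
\eqref{chain} is at most $Q^{1/2}/n$. The first terms add up to at most
\[
a_j\sum_{l\ge0}(1-\vartheta^2)^{l/2}\le2\vartheta^{-5/2}a_j\omega_j^{1/2}.
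\]
Their sum over the intervals is at most $2\vartheta^{-5/2}(\ell Q)^{1/2}$.
Each contribution is $O(n^{11/24}Q^{1/2})$, and \eqref{point} follows.

Let $\sigma$ be the smaller of $\tau$ and the first time at which
$\max_{k<n}|X_k(B_u)|\ge n^2$. We have
$|S'(z)|\im z\le\beta^{-1}\sum a_k\omega_k$. It\^o's isometry, \eqref{energy}
and \eqref{point} give
\[
E|S(B_\sigma)-S(s)|^2=2E\int_0^\sigma|S'(B_u)|^2{\rm d}u
\le C\beta^{-2}n^{23/12}.
\]
Also $|S|\le Cn/\beta$, and $\Pr(\sigma<\tau)\le C/n$ by \eqref{hit}. Hence
$E|S(B_\tau)-S(B_\sigma)|^2\le C\beta^{-2}n$. This proves \eqref{var} and (A).

Statement (A) already justifies the formula of \cite{SU1}. By the
Borel--Cantelli lemma, $n^{-1}\sum_{k<n}\log f'(y_k)\to\lambda$ almost surely
along $n=j^{49}$. Since $f'\ge1/2$ on $\RR$, the sums $\sum_{k<n}\log(2f'(y_k))$
increase with $n$, so the whole sequence converges. The CLE of \eqref{single}
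thus exists and equals $\lambda$ almost everywhere.

Third, we transfer this information to the network. To a time block $[n,n+L)$
attach the {\it reference orbit} $y_0=Z_n^1$,
$y_{k+1}=f(y_k)+\varepsilon X_{n+k}$. Given $0<\eta<1$, call the block
{\it good} if
\begin{equation}\label{good}
L^{-2}\le|y_k|\le L^2,\qquad
\Bigl|\sum_{l<k}\log f'(y_l)-k\lambda\Bigr|\le\eta L\qquad(0\le k\le L),
\end{equation}
and {\it bad} otherwise.

\medskip\noindent
(B) {\it Let $L$ be large. For an ensemble with center in $K_r$, any given
block is bad with probability at most $C_\eta L^{-1/48}$. If a block is good
and $D(Y_n)\le L^{-6L}$, then $|Z_{n+k}^j/y_k-1|\le L^{-L}$ for all $j$ and
$0\le k\le L$.}
\medskip

The pair $(X_n,Z_n^1)$ is an ensemble of \eqref{single} with center in $K_r$.
By \eqref{dens}, the first condition in \eqref{good} fails with probability at
most $C/L$. For the second, apply (A) and Markov's inequality at the multiples
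of $\lfloor\eta L/10\rfloor$ up to $2L$, with tolerance $\eta L/2$, and
interpolate by monotonicity as above. For the last assertion let
$e_k=\max_j|Z_{n+k}^j-y_k|$. We have $e_0\le D(Y_n)$ and
$Z_{l+1}=Wf(Z_l)+\varepsilon X_l\one$. As long as $e_k\le L^{-2}/2$,
Eq.~\eqref{f} gives $e_{k+1}\le2L^4e_k$. By induction $e_k\le2^LL^{-2L}$,
which proves (B).

For any $\rho'>\rho$, choose a norm $\|\cdot\|$ on $\RR^N/\RR\one$ in which
$W$ has norm at most $\rho'$. It is equivalent to $D$. Modulo $\one$, the
vector $Y_{n+1}$ has coordinates $f[Z_n^j,Z_n^1](Z_n^j-Z_n^1)$. Hence, for
$\mu>0$, with $C$ depending on the norm,
\begin{equation}\label{step}
\max_j\bigl|f[Z_n^j,Z_n^1]-\mu\bigr|\le\theta\mu
\quad\Longrightarrow\quad
\|Y_{n+1}\|\le(1+C\theta)\mu\rho'\|Y_n\| .
\end{equation}
Suppose now that $\Lambda<\Lambda'<0$, and let $\mathcal S$ be the event
$\limsup n^{-1}\log D(Y_n)\le\Lambda'$. It is invariant under time shifts.

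\medskip\noindent
(C) {\it For each $r$ there is $\delta>0$ such that, in every ensemble with
center in $K_r$, the probability that $D(Y_0)\le\delta$ and $\mathcal S$ fails
is at most $1/4$.}
\medskip

Choose $\rho'$ and $\eta$ with $\lambda+\log\rho'+2\eta<\Lambda'$. Divide time
into blocks of lengths $L_j=j^{49}$, starting at $n_j=\sum_{l<j}L_l$. Note
that $L_j\log L_j=o(n_j)$. By (B), for large $j_0$ all blocks with $j\ge j_0$
are good with probability at least $7/8$. Enlarge $j_0$ so that, for
$j\ge j_0$, we have $e^{\eta L_j}\ge2$, and $\|Y\|\le e^{\Lambda'n_j}$ implies
$D(Y)\le L_j^{-6L_j}$. If block $j$ is good and
$\|Y_{n_j}\|\le e^{\Lambda'n_j}$, then (B) and \eqref{step}, with
$\mu=f'(y_k)$, give
\[
\|Y_{n_j+k}\|\le2(\rho'e^{\lambda})^ke^{\eta L_j}\|Y_{n_j}\|
\qquad(0\le k\le L_j).
\]
In particular $\|Y_{n_{j+1}}\|\le e^{\Lambda'n_{j+1}}$. So $\mathcal S$ holds
if the induction can be started at $j_0$. By \eqref{dens} there is
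$0<\kappa<1$ such that, with probability at least $7/8$, all coordinates of
$Z_k$ with $k<n_{j_0}$ have modulus at least $\kappa$. In that case
$D(Y_{n_{j_0}})\le\kappa^{-2n_{j_0}}D(Y_0)$. A small enough $\delta$ therefore
starts the induction, and (C) follows.

Next, we show how orbits reach the neighborhood required in (C). This is the
global part of the argument, and it rests on large Cauchy excursions.

\medskip\noindent
(D) {\it Suppose that $\varepsilon>0$ or $\rho<1$. There is $r$ such that for
each $\delta>0$ there are $p>0$ and $m$ with the following property. For every
ensemble with center in $K_1$ there is a stopping time $\sigma\le\tau$ such
that, with probability at least $p$, the point $s_*=B_\sigma$ lies in $\HH$
and satisfies}
\[
(X_m(s_*),Y_m(s_*))\in K_r,\qquad P_{s_*}\{D(Y_m)\le\delta\}\ge3/4 .
\]

We begin by finding a fixed time $k_0$ and an initial coordinate $g$ such that
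every coordinate at time $k_0$ has imaginary part at least $c\im g$ on $\HH$.
If $\varepsilon>0$, take $g=X_0$ and $k_0=1$. If $\varepsilon=0$ and $\rho<1$,
then $W^k$ converges to a stochastic matrix with equal rows. Some power
$W^{k_0}$ therefore has a positive column $j$, and $g=Y_0^j$ works by
\eqref{imf}. Relabel time $k_0$ as time $0$.

For large $R$, let $\sigma$ be the smaller of $\tau$ and the first time at
which one of $g,X_0,Y_0^1,\dots,Y_0^N$ has modulus $R$ at $B_u$. Up to time
$\sigma$, the process $\im g(B_u)$ is a martingale bounded by $R$. It starts
above a constant $c_0>0$, and it ends at $0$ if $\sigma=\tau$. By \eqref{hit},
\[
c_0\le C\alpha_0+R\Pr\{\im g(B_\sigma)\ge\alpha_0R\}
\]
for every $\alpha_0>0$. Take $\alpha_0=c_0/(2C)$. With probability at least
$p=c_0/(2R)$, every coordinate of $(X_0(s_*),Y_0(s_*))$ then has modulus at
most $R$ and imaginary part at least $\alpha R$. Here $\alpha>0$ is
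independent of $R$, as are the constants in the rest of this proof.

Fix such a point $s_*$ and put
\[
h_k=2^{-k}(1+2\varepsilon k)R,\qquad\text{so that}\qquad
h_{k+1}=\tfrac12h_k+\varepsilon2^{-k}R .
\]
Let $m$ be the last index with $h_m\ge1$. The ratio $h_{k+1}/h_k$ is at least
$1/2$, and it is at most $3/4$ for $k\ge2$. Hence $h_m<2$, $h_k\ge1$ for
$k\le m$, and $\sum_{k\le m}h_k^{-1/2}\le C$. Also
$m\ge k_1\equiv\lfloor\log_2R\rfloor$.

Along the complex orbit at $s_*$, Eq.~\eqref{imf} gives
\begin{equation}\label{height}
\im X_k\ge\alpha2^{-k}R,\qquad\im Y_k^j\ge\alpha h_k,\qquad
\im Z_k^j\ge\alpha h_k .
\end{equation}
We have $|f(z)|\le|z|/2+1/(2\alpha)$ when $\im z\ge\alpha$. Thus
$|X_k|\le2^{-k}R+1/\alpha$ for $k\le k_1$. At time $k_1$ the drive lies in a
fixed compact subset of $\HH$, and $d(X_k,i)$ cannot increase afterwards.
So $|X_k|\le2^{-k}R+C$ for all $k$, and induction gives $|Y_k^j|\le h_k+C$
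for $k\le m$. Together with \eqref{height}, this places the orbit at time $m$
in a set $K_r$ with $r$ independent of $R$.

Now consider the real orbits under $P_{s_*}$. By \eqref{height}, the density of
$Z_k^j$ is at most $1/(\pi\alpha h_k)$. For a small constant $\kappa$ and a
large constant $C$, the event
\[
D(Y_0)\le CR,\qquad|Z_k^j|\ge\kappa h_k^{1/2}\quad(k<m,\ 1\le j\le N)
\]
therefore has probability at least $3/4$. On it, every $f[Z_k^j,Z_k^l]$ is
within $C/h_k$ of $1/2$, and $\sum_{k<m}1/h_k\le C$. Since $D(WY)\le D(Y)$,
\[
D(Y_m)\le C2^{-m}R\le\frac{2C}{1+2\varepsilon m}.
\]
If $\varepsilon=0$, we use \eqref{step} with $\mu=1/2$ and $\rho'<1$ instead,
and obtain $D(Y_m)\le C(\rho')^m$. In both cases the bound tends to $0$ as
$R\to\infty$. This proves (D).

We can now prove global synchronization by a zero--one argument for harmonic
measure. Such arguments are familiar for compositions of inner functions of
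one variable \cite{BEFRS}. Since $\lambda=\log2$ at $\varepsilon=0$, the
condition $\Lambda<0$ implies the hypothesis of (D). Take $r$ from (D), then
$\delta$ from (C), and then $p$ from (D). Fix the Herglotz functions of an
ensemble and consider the bounded harmonic function
\[
U(s)=P_s(\mathcal S),\qquad s\in\HH .
\]
For any $s$, Eq.~\eqref{center} brings the center into $K_1$ after finitely
many steps, and this time shift does not change $\mathcal S$. At the points
$s_*$ supplied by (D), statement (C) gives $U(s_*)\ge3/4-1/4$. The strong
Markov property then gives $U(s)\ge p/2$ for {\it all} $s\in\HH$. But $U$ is
the Poisson integral of the indicator of $\mathcal S$, so by Fatou's theorem
its boundary values equal that indicator almost everywhere. The indicator is
therefore $1$ almost everywhere. Letting $\Lambda'$ decrease to $\Lambda$
proves the upper bound in \eqref{main1}.

Finally, we show that convergence cannot be faster than the linear prediction.

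\medskip\noindent
(E) {\it Let $\rho>0$ and $\zeta>0$. The set $\Omega$ of initial conditions
for which $D(Y_n)\to0$ and $D(Y_n)\le e^{n(\Lambda-\zeta)}$ for all large $n$
has Lebesgue measure zero.}
\medskip

This gives the lower bound in \eqref{main1} and the assertion at $\Lambda=0$.
With $\zeta=\Lambda$ it gives \eqref{main2}. The proof compares volume growth
with the number of itineraries, in the spirit of the volume lemma of Bowen and
Ruelle \cite{BR}. Suppose that $\Omega$ has positive measure, and fix a small
$\eta$. The constants in $O(\eta)$ will depend only on $N$. Other constants may
depend on all choices made, but not on $n$ or on the itinerary.

We start with the linear algebra. Split $\RR^N=F\oplus F'$ into the real
spectral subspaces of $W$ for the eigenvalues of modulus at least $\rho$ and
less than $\rho$, respectively. Let $\Pi$ be the projection on $F$ along $F'$.
Then $\one\in F$, $\dim F=q+1$ with $q\ge1$, and $|\det(W|_F)|=\rho^q$.
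Choose norms in which the least expansion of $W$ on $F$ exceeds its norm on
$F'$, and let
\[
\mathcal C=\{v\ne0:\ |v-\Pi v|\le|\Pi v|\}.
\]
Call $A$ {\it admissible} if $A=(I+\Theta)W$, where $\Theta$ is diagonal with
entries of modulus at most $\theta$. Fix $\theta\le\eta$ so small that two
properties of $W$ persist for admissible matrices. They map $\mathcal C$ into
its interior. They also multiply volume on any $(q+1)$-plane in
$\mathcal C\cup\{0\}$, measured after projection by $\Pi$, by at least
$e^{-\eta}\rho^q$.

On $\Omega$, both $D(Z_n)$ and $D(f(Z_n))=D(Y_{n+1})$ tend to $0$. The identity
\[
\frac xy+\frac yx-2=(x-y)\bigl(2f(x)-2f(y)-x+y\bigr)
\]
then shows that $Z_n^j/Z_n^1\to1$. Each orbit in $\Omega$ thus eventually
satisfies
\begin{equation}\label{ratio}
|Z_n^j/Z_n^1-1|\le\theta/3\qquad(1\le j\le N).
\end{equation}
Let $Y,\tilde Y$ be two orbits with the same drive. If both satisfy
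\eqref{ratio} at time $n$ and $Z_n^1\tilde Z_n^1>0$, then \eqref{f} gives
\begin{equation}\label{diff}
Y_{n+1}-\tilde Y_{n+1}=f[Z_n^1,\tilde Z_n^1]\,A_n(Y_n-\tilde Y_n)
\end{equation}
with $A_n$ admissible. Likewise, $\partial Y_{n+1}/\partial Y_n$ is
$f'(Z_n^1)$ times an admissible matrix.

We next select times with typical statistics. Choose the initial condition as
$(t,v+t\one)$, with $t\sim P_i$ and $v$ independently uniform in a large cube.
This law is absolutely continuous and gives $\Omega$ positive probability. It
is a mixture of ensembles with centers in a single $K_r$. Divide time into
blocks of a fixed large length $L\ge1/\eta$. Give a good block the cost $0$,
and a bad block the cost $L+\sum|\log f'(Z_k^1)|$, summed over that block. By
(B), \eqref{dens} and the Cauchy--Schwarz inequality, the mean cost per unit
time is at most $C_\eta L^{-1/96}$.

Call a multiple $n$ of $L$ {\it regular} if the total cost before $n$ is at
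most $\eta n$ and $|Y_n^1|\le n^2$. The last condition holds almost surely for
all large $n$, by \eqref{dens}. By Fatou's lemma we can fix $L$ so large that
a subset of $\Omega$ of positive measure has infinitely many regular times.

Because $W$ may be singular, some care is needed to find a surface that enters
the cone $\mathcal C$. The maximal rank of $\partial Y_n/\partial Y_0$ is
nonincreasing in $n$, so it has a constant value $\nu$ for $n\ge m_0$, where
$m_0\ge1$. It is attained almost everywhere, since the entries are rational.
Choose a multiple $m\ge m_0$ of $L$ and a set $\Omega'\subset\Omega$ of
positive measure on which this rank is attained at time $m$, there are
infinitely many regular times, and both \eqref{ratio} and
\[
D(Y_n)\le\min\{L^{-6L},e^{n(\Lambda-\zeta)}\}
\]
hold for all $n\ge m-m_0$.

At a point of $\Omega'$, the range of $\partial Y_m/\partial Y_0$ has
dimension $\nu$. It lies in the range of $\partial Y_m/\partial Y_{m-m_0}$,
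which has dimension at most $\nu$, so the two ranges coincide. The latter
contains the image of $F$, which is a $(q+1)$-plane whose nonzero vectors are
interior to $\mathcal C$. At a density point of $\Omega'$, choose a
$(q+1)$-plane $V$ that $\partial Y_m/\partial Y_0$ maps onto this image. Slice
a small ball around that point by fixing $X_0$ and letting $Y_0$ vary parallel
to $V$. By continuity, the map $Y_0\mapsto Y_m$ sends nonzero tangent vectors
and nonzero differences on each slice into $\mathcal C$. By Fubini's theorem,
some slice meets $\Omega'$ in a set $G$ of positive $(q+1)$-dimensional
measure. Let $G_n$ be the set of points of $G$ for which $n>m$ is regular.

We count the sign words $({\rm sgn}\,Z_k^1)_{m\le k<n}$ that occur on $G_n$.
The drive is now fixed. Put $\lambda_+=\max(\lambda,0)$. By (B), the word in a
good block is that of its reference orbit $y_k$. Let $\tilde y_k$ be another
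orbit of \eqref{single} with the same drive and
$|\tilde y_0-y_0|\le e^{-L(\lambda_++2\eta)}$. By induction, \eqref{good} gives
\[
|\tilde y_k-y_k|\le2|\tilde y_0-y_0|\prod_{l<k}f'(y_l)\le2e^{-\eta L}
\qquad(k\le L),
\]
because at each earlier step
$f[y_l,\tilde y_l]/f'(y_l)=1+O(L^2e^{-\eta L})$. So $\tilde y$ has the same
word as $y$. Good reference orbits start in $[-L^2,L^2]$, and hence a good
block admits at most $e^{L(\lambda_++3\eta)}$ words. The bad blocks can be
placed in at most $2^{n/L}$ ways, and their total length is at most $\eta n$.
The number of words on $G_n$ is therefore at most
\begin{equation}\label{count}
e^{n(\lambda_++O(\eta))}.
\end{equation}

Consider the part of $G_n$ with one given word. By (B) and regularity,
\[
\sum_{k=m}^{n-1}\log f'(Z_k^1)=n(\lambda+O(\eta))+O(1).
\]
By \eqref{diff}, differences of its points remain in $\mathcal C$ up to time
$n$. The map $Y_0\mapsto\Pi Y_n$ is thus injective on this part, and its
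Jacobian is at least
\begin{equation}\label{jac}
c\prod_{k=m}^{n-1}e^{-\eta}\rho^qf'(Z_k^1)^{q+1}
\ge c\,e^{n(\lambda+q\Lambda-O(\eta))}.
\end{equation}
We also have $f[x,y]^2\le f'(x)f'(y)$, and admissible matrices expand the
maximum norm by at most $1+\eta$. By \eqref{diff}, the values of $Y_n$
therefore form a set of diameter at most $Ce^{n(\lambda+O(\eta))}$. By
regularity this diameter is also at most $2n^2+2$. Moreover, $\Pi Y_n$ lies
within $Ce^{n(\Lambda-\zeta)}$ of the line $\RR\one$. The image in $F$ thus
has volume at most
\begin{equation}\label{vol}
Ce^{n(\min(\lambda,0)+q(\Lambda-\zeta)+O(\eta))}.
\end{equation}
By the change of variables formula, the measure of $G_n$ is at most the
product of \eqref{count} and \eqref{vol}, divided by \eqref{jac}. This is
$Ce^{-n(q\zeta-O(\eta))}$, which is summable for small $\eta$. Almost no point
of $G$ can then have infinitely many regular times. This contradiction proves
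(E) and completes the proof of the main result.

Solving $\Lambda=0$ now gives the threshold in closed form. If $\rho<1/2$,
almost every orbit synchronizes for every $\varepsilon$. If $1/2\le\rho\le1$,
almost every orbit synchronizes for $|\varepsilon|>\varepsilon_c$ and almost
none does for $|\varepsilon|<\varepsilon_c$, where
\begin{equation}\label{threshold}
\varepsilon_c=\frac12\Bigl(\gamma_c-\frac1{\gamma_c}\Bigr),\qquad
\gamma_c=\frac{1}{\sqrt{2/\rho}-1}.
\end{equation}
For $W=I$ we have $\rho=1$ and $\varepsilon_c=1$, the value predicted in
\cite{SU1}. A signal with $|\varepsilon|>1$ synchronizes {\it every} network.
As an example with interaction, take a ring of $N\ge3$ nodes, each giving
weight $1/3$ to itself and to its two neighbors. Then
$\rho=(1+2\cos(2\pi/N))/3$. Without a drive, this ring synchronizes almost
everywhere exactly when $N\le4$. The ring of six nodes has
$\varepsilon_c=(3-\sqrt3)/4$.

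In conclusion, the explicit exponent $\Lambda$ gives both the global
synchronization threshold and the rate of synchronization of \eqref{sys}, on
every network. The proof also explains why a linear quantity governs the global
dynamics. Each node keeps its Cauchy tail whatever the coupling, so large
excursions cannot be suppressed. On the way back from such an excursion the
nodes come close together, and a negative $\Lambda$ then captures them with a
probability bounded away from zero. On the critical surface $\Lambda=0$ we have
excluded exponential synchronization only, and the possibility of slower
convergence there is left open.

\end{document}
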